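# Almost-sure weight-bounded reachability is one mean-payoff game: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier, Bertrand, Dubslaff, Gburek and Sankur proved that almost-sure disjunctive weight-bounded reachability in integer-weighted Markov decision processes is in NP ∩ coNP, is solvable in pseudo-polynomial time, and is at least as hard as mean-payoff games. We give a short proof of the full theorem. Linear programming finds the states at which arbitrary weight can be earned. The problem then becomes a single mean-payoff game in which the controller may borrow weight, provided she visits such a state before the target. The same linear program gives a short proof of their polynomial-time theorem for stochastic shortest paths.

## 1. Introduction

### The theorem

A *Markov decision process* (MDP) has a finite set $S$ of states and finitely many actions. Each action $a$ belongs to one state $s_a$ and has a weight $w(a)\in\mathbb Z$ and a rational distribution $P_a$ on $S$. If $P_a(t)>0$, then $t$ is a *successor* of $a$ and $s_a\xrightarrow{a}t$ is a *transition*. A state without actions is a *trap*. Numbers are written in binary.

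A *scheduler* chooses actions, and may use randomness and the whole history. We write $X_j$ for the state and $W_j$ for the accumulated weight after $j$ steps. Both stay constant once a trap is reached.

An instance of $\mathsf{DWR}^{\exists,=1}$ consists of an MDP, an initial state $s_0$, a set $T\subseteq S$ of targets, and thresholds $K_t\in\mathbb Z\cup\{-\infty\}$ for $t\in T$. It asks whether some scheduler makes the event

$$\varphi:\qquad X_j\in T\ \text{ and }\ W_j\ge K_{X_j}\quad\text{for some } j$$

hold almost surely (a.s.). In the optimisation version, exactly one threshold is finite. The *value* is the supremum, in $\mathbb Z\cup\{\pm\infty\}$, of the choices of that threshold for which the answer is yes.

**Theorem 1** ([1, §5.1]). *The problem $\mathsf{DWR}^{\exists,=1}$ is in NP ∩ coNP and is at least as hard as mean-payoff games. It can be decided, and the value can be computed, in pseudo-polynomial time.*

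The authors of [1] call this their "main and most technical result". Winning schedulers may need infinite memory, and may have to exploit random walks of mean zero.

### Previous work

As far as I know, the proof in [1] is the only one in the literature. It has four stages.

1. It recognises weight-divergent end components by repeatedly flattening zero-weight components with a "spider construction". This requires transferring schedulers through each step and bounding the size of the iterates.
2. It derives a finiteness criterion for stochastic shortest paths.
3. For MDPs without divergent components, it proves that memoryless schedulers suffice and gives a reduction to mean-payoff games.
4. For general MDPs, it builds a quotient and computes a greatest fixed point of "good" components, solving games in every iteration.

Earlier work on one-counter MDPs [2] gives only a pseudo-polynomial divergence test. Later work [3] reuses the spider construction. Ajdarów and Kučera [4] give a related polynomial-time classification of counter growth.

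### What is new

The contribution is the proof. Stage 1 is replaced by a sign test on one solution of a linear system (Lemma 2). Stages 2–4 are replaced by one graph lemma (Lemma 4) and one explicit game (Proposition 5). There is no analysis of zero-weight components, no quotient and no outer fixed point. No result of [1] is used.

The proof gives a polynomial-time **many-one** reduction to mean-payoff games, whereas the reduction in [1] is adaptive. Section 6 also derives the shortest-path theorem of [1]. The other quantifier variants and the Büchi objectives studied in [1] are not treated.

Several ideas are borrowed:

- Martingales built from linear-programming potentials appear in [5].
- Solutions with as many strict inequalities as possible are used in [4].
- Letting one player propose random outcomes, which the other may overrule, is in the spirit of [6].
- Pumping inside divergent components, the return move of our game and the hardness construction come from [1].

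### Standard tools

We use polynomial-time linear programming and the polynomial-time computation of maximal end components [7]. We also use Doob's theorem that a submartingale bounded above by a constant converges a.s. to a finite limit [8].

A *mean-payoff game* is a finite directed graph with integer edge weights and a start vertex. Every vertex has an outgoing edge and is owned by Max or Min, who chooses the next edge. Max *wins* if she can force the lower limit of the average weight to be nonnegative. We use two classical facts.

- Max wins iff she has a positional strategy under which every reachable simple cycle has nonnegative weight. Otherwise Min has a positional strategy under which every reachable simple cycle has negative weight [9].
- Deciding the winner is in NP ∩ coNP, and takes time polynomial in the size of the graph and the largest absolute weight [10].

## 2. Pumps

Let $n=|S|$, let $U=\max(1,\max_a|w(a)|)$, and let $p$ be the least positive transition probability.

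An *end component* is a nonempty set of actions whose transitions form a strongly connected graph. It is itself an MDP. Choosing its actions uniformly at random a.s. takes each of its transitions infinitely often.

An MDP is *divergent* if, from some state, some scheduler achieves $\sup_j W_j=\infty$ a.s. For end components, this is the weight-divergence of [1]. A *pump* is a state of a divergent end component.

**Lemma 2.** *Divergence can be decided, and the set of pumps computed, in polynomial time.*

*Proof.* The pumps are the states of the divergent maximal end components, so it suffices to decide divergence. We may assume that there is at least one action.

By linear programming, find the least $g\ge0$ for which the system

$$w(a)+\sum_t P_a(t)h(t)-h(s_a)\le g\qquad\text{for all actions }a\tag{1}$$

has a solution $h\in\mathbb R^S$, and fix this $g$. Call an action, and its transitions, *tight* if its inequality is an equality in every solution. Call a solution *generic* if all other inequalities are strict. To compute a generic solution, maximise the slack of each inequality in turn, capped at 1, and average the maximisers.

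Fix a generic $h$ and put $Y_j=W_j+h(X_j)$. A transition $s\xrightarrow{a}t$ changes $Y$ by

$$r(a,t)=w(a)+h(t)-h(s).$$

The mean of $r(a,\cdot)$ under $P_a$ equals $g$ if $a$ is tight, and is smaller otherwise. We show that **the MDP is divergent iff some tight transition has $r>0$.**

*Case 1: some tight transition has $r>0$.*

We first claim that every tight transition $s\xrightarrow{a}t$ lies on a cycle of tight transitions. Let $R$ be the set of states reachable from $t$ by tight transitions, including $t$, and suppose $s\notin R$. Lower $h$ on $R$ by a small $\varepsilon>0$. For an action $b$, the left side of (1) changes by

$$\varepsilon\bigl(\mathbf 1_R(s_b)-P_b(R)\bigr).$$

This is at most 0 for tight $b$, because $R$ is closed under tight transitions, and it is negative for $b=a$. The other actions have slack. So we obtain a solution in which the inequality for $a$ is strict, a contradiction.

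Thus no tight transition leaves its strongly connected component in the graph of tight transitions. In particular, the transition with $r>0$ lies in an end component $E$ of tight actions.

Play uniformly in $E$. Then $Y$ is a submartingale with bounded increments. It a.s. fails to converge, since it makes the same positive jump infinitely often. But if $Y$ is stopped on first exceeding an integer $k$, it is bounded above and converges a.s. Hence $Y$ a.s. exceeds every $k$. So $E$, and with it the MDP, is divergent.

*Case 2: no tight transition has $r>0$.*

If $g$ were positive, its minimality would give a tight action, and that action would have a transition with $r>0$. So $g=0$. For every action $a$, therefore, $r(a,\cdot)$ is either nonpositive on all successors or has negative mean. In both cases

$$\sum_t P_a(t)\,e^{\lambda r(a,t)}\le 1$$

for all sufficiently small $\lambda>0$; in the second case, differentiate at $\lambda=0$. Choose one $\lambda$ that works for all actions. Under every scheduler, $e^{\lambda Y_j}$ is then a nonnegative supermartingale. It converges a.s., so $\sup_jW_j<\infty$ a.s. ∎

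**Lemma 3.** *From a pump $s$, for every $k$, some scheduler a.s. gets back to $s$ with accumulated weight at least $k$.*

*Proof.* Stay in a divergent end component containing $s$. Each of its states can be reached a.s. from every other, so from anywhere in it the weight can a.s. be raised to any level. Raise it to at least $k+nU$, then try to follow a shortest path to $s$. The attempt succeeds with probability at least $p^n$, and then the weight is at least $k$. After a failure, repeat. ∎

## 3. Safe paths

We first pass to a single target. Add a trap $z$, and add deterministic actions at each $t\in T$:

- if $K_t$ is finite, an action to $z$ of weight $-K_t$;
- if $K_t=-\infty$, an action to $z$ of weight $0$ and a self-loop of weight $1$.

A scheduler *secures* $K\in\mathbb Z$ if it a.s. reaches $z$ with weight at least $K$. Let $\varphi_K$ be $\varphi$ with every finite threshold raised by $K$.

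Then $K$ can be secured from $s_0$ iff $\varphi_K$ can be achieved a.s. in the original MDP. Indeed, as soon as $\varphi_K$ occurs one can move to $z$ with weight at least $K$, looping first if necessary. Conversely, a scheduler securing $K$ a.s. uses a new action, and it cannot with positive probability do so before $\varphi_K$ has occurred.

In this section and the next, all notation refers to the enlarged MDP. Define

$$v(s)=\sup\{K: K\text{ can be secured from }s\}\in\mathbb Z\cup\{\pm\infty\}.$$

Thus $K$ can be secured from $s$ iff $K\le v(s)$. We have $v(z)=0$, and $v=-\infty$ at all other traps. The decision problem asks whether $v(s_0)\ge0$. The value is $v(s_0)$ when the one finite threshold is set to 0.

For an action $a$, put

$$q(a)=w(a)+\min\{v(t):t\text{ is a successor of }a\}.$$

Suppose a scheduler secures $K$ and, after a history of positive probability and weight $x$, chooses $a$ with positive probability. Its continuation secures $K-x-w(a)$ from every successor of $a$. Hence

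$$K\le x+q(a).\tag{2}$$

Call a state $s$ *live* if $v(s)>-\infty$. Call an action $a$ *safe* if $q(a)>-\infty$ and, in addition,

$$q(a)\ge v(s_a)\quad\text{or}\quad s_a\text{ is a pump}.$$

All successors of a safe action are live.

**Lemma 4.** *From every live state there is a path to $z$ that uses only safe actions.*

*Proof.* Let $Q$ be an integer larger than every finite $q(a)$, and put $f=\min(v,Q)$. For a live state $s$, the number $f(s)$ is an integer that can be secured from $s$.

Suppose the lemma fails at some live state. In the graph of safe transitions, take a bottom strongly connected component $C$ reachable from that state. All states of $C$ are live, $z\notin C$, and no safe action leaves $C$.

From any $s\in C$, run a scheduler securing $f(s)$. Stop as soon as it assigns positive probability to an unsafe action $a$, before that choice is made. This happens a.s., since the scheduler must leave $C$.

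Say we stop at $u\in C$ with weight $x$. By (2), $f(s)\le x+q(a)$, so $q(a)>-\infty$. Since $a$ is unsafe, $u$ is not a pump and $q(a)<v(u)$. In particular $q(a)$ is finite, so $q(a)<f(u)$. Therefore

$$x+f(u)\ge f(s)+1.$$

Now start afresh from $u$, and repeat forever. Each stage raises $W+f(X)$ by at least 1, and so takes at least one step. Only safe actions of $C$ are ever played. These actions therefore form a divergent end component with state set $C$. So $u$ is a pump, a contradiction. ∎

The function $v$ and the safe actions are used only in the analysis. The reduction needs only the set of pumps.

## 4. The game

Max will choose actions and Min will choose their outcomes. Two devices make this faithful to the MDP. A *clock* forces Max to exhibit a short path to $z$. *Loans* let her disregard losses that she can later make good at a pump.

Fix $K\in\mathbb Z$, and put

$$N=2n(n+1),\qquad L=N\max(U,|K|).$$

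The game $G_K$ has $N$ *positions*

$$(s,c,d)\in S\times\{0,\dots,n\}\times\{0,1\},$$

where $c$ is the clock and $d=1$ means that Max is in debt. Play starts at $(s_0,0,0)$. A *round* from $(s,c,d)$ follows the first rule that applies.

1. **Dead position.** If $c=n$, or $s$ is a trap other than $z$, or $(s,d)=(z,1)$, the only move is a self-loop of weight $-1$.
2. **Return.** If $s=z$, play returns to $(s_0,0,0)$ with weight $-K$.
3. **Ordinary round.** Max announces a transition $s\xrightarrow{a}t^*$ and decides whether to borrow ($\ell=1$) or not ($\ell=0$). Min chooses a successor $t$ of $a$. The round has weight $w(a)+\ell L$ and leads to $(t,c',d')$, where

$$c'=\begin{cases}c+1&\text{if }t=t^*,\\0&\text{otherwise,}\end{cases}\qquad\quad d'=\begin{cases}0&\text{if }s\text{ is a pump},\\ \max(d,\ell)&\text{otherwise.}\end{cases}$$

Formally, the positions are Max's vertices. An ordinary round consists of two edges through a Min vertex that records the position and Max's choice. The first edge carries the weight and the second has weight 0. By Lemma 2, $G_K$ can be built in polynomial time.

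**Proposition 5.** *Max wins $G_K$ iff $K\le v(s_0)$. Moreover, if $v(s_0)$ is finite, then $|v(s_0)|\le NU$.*

*Proof.* **From the game to a scheduler.** Suppose Max wins. Fix a positional strategy under which all reachable cycles are nonnegative. No dead position is then reachable.

The scheduler simulates this strategy, with chance making Min's choices. In each round from a pump, it pauses the simulation before playing the announced action. By Lemma 3, it gets back to the same state having earned enough to repay all outstanding loans, including any taken in this round. Thus, at every position with $d=0$, the true accumulated weight is at least the weight accumulated in the game.

From any position, with probability at least $p^n$, chance picks the announced successors for $n$ consecutive rounds or until $z$ is reached. Since the clock never reaches $n$, this leads to $z$. So $z$ is reached a.s., and necessarily with $d=0$.

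The simulated play up to $z$, followed by the return move, is a closed walk. It decomposes into reachable simple cycles, so its weight is nonnegative. Hence the game weight on reaching $z$ is at least $K$, and so is the true weight. The scheduler secures $K$.

**From the MDP to a strategy.** Suppose $s_0$ is live. For live $s$, let $\delta(s)<n$ be the length of a shortest safe path to $z$, which exists by Lemma 4. Let $\sigma$ be the following positional strategy, defined arbitrarily at states that are not live:

> Announce the first transition of a shortest safe path from $s$ to $z$. Borrow iff $s$ is a pump or $v(s)=+\infty$.

Every position reachable under $\sigma$ satisfies three invariants:

$$s\text{ is live},\qquad c+\delta(s)<n,\qquad d=1\ \Rightarrow\ v(s)=+\infty.$$

They hold at the start. The first is preserved because Max plays safe actions. The second is preserved because either the clock resets, or it rises by 1 while $\delta$ falls by 1. For the third, suppose $d'=1$. Then $s$ is not a pump, and $d=1$ or $\ell=1$. Either way $v(s)=+\infty$. Safety gives $q(a)=+\infty$, so $v(t)=+\infty$.

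The invariants exclude all dead positions. Now consider a simple cycle reachable under $\sigma$. It has at most $N$ rounds. If it contains a loan, its weight is at least $L-N\max(U,|K|)=0$.

If it contains no loan, then none of its states is a pump and $v$ is finite on all of them. By safety, each of its ordinary rounds $s\xrightarrow{a}t$ has weight

$$w(a)\ge v(s)-v(t).\tag{3}$$

If $K\le v(s_0)$, a return move on the cycle satisfies the same inequality, since $-K\ge v(z)-v(s_0)$. Summing around the cycle gives nonnegative weight. So Max wins whenever $K\le v(s_0)$.

**The bound.** Suppose $v(s_0)$ is finite, and take $K=v(s_0)+1$. Max loses $G_K$, so some simple cycle reachable under $\sigma$ is negative. By the preceding argument, this cycle has no loan and uses the return move.

Its weight is therefore $x-K$, where $x$ is the weight of a path from $s_0$ to $z$ with fewer than $N$ transitions. Summing (3) along the path gives $x\ge v(s_0)$, and negativity gives $x<v(s_0)+1$. Hence $v(s_0)=x$, and $|x|\le NU$. ∎

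## 5. Proof of Theorem 1

**Upper bounds.** By Proposition 5, an instance is positive iff Max wins $G_0$. This is a polynomial-time many-one reduction, and the weights of $G_0$ are polynomial in $n$ and $U$. So the problem is in NP ∩ coNP and is decidable in pseudo-polynomial time.

**The value.** If Max loses $G_{-NU}$, the value is $-\infty$. If she wins $G_{NU+1}$, it is $+\infty$. Otherwise, binary search finds it by solving $O(\log(NU))$ games, all with weights polynomial in $n$ and $U$.

**Hardness.** Take a mean-payoff game with $m$ vertices and absolute weights at most $B$. Build an MDP whose states are the vertices, the edges and a trap $z$.

- At a Max vertex, the scheduler chooses an outgoing edge, with weight 0.
- At a Min vertex, a single action of weight 0 picks an outgoing edge uniformly at random.
- At an edge, a single action collects the weight of that edge and moves to its head or to $z$, each with probability $1/2$.

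Let $s_0$ be the start vertex, $T=\{z\}$ and $K_z=-mB$. Every scheduler reaches $z$ a.s.

If Max wins, follow her positional strategy. Every finite play decomposes into nonnegative cycles and a simple path, so its weight is at least $-mB$. The instance is positive.

Otherwise, fix a positional strategy of Min under which all reachable cycles are negative. Every sufficiently long play consistent with it has weight below $-mB$. Against any scheduler, with positive probability, chance follows Min's strategy for that long and then moves to $z$. The instance is negative. ∎

**Remark.** The reduction transfers other upper bounds for mean-payoff games, such as membership in UP ∩ coUP [11]. Recent preprints give polynomial-time algorithms for these games; see [12], which builds on work of OpenAI. Combined with our reduction, or with that of [1], they solve both versions of the problem in polynomial time. Nothing above depends on them.

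## 6. Stochastic shortest paths

The proof of Lemma 2 also yields the other principal theorem of [1]. We state it for maximisation; negating the weights gives the version for minimisation.

As in [1, §4], consider an MDP with a trap $z$ in which every state is reachable from $s_0$ and can reach $z$. A scheduler is *proper* if it reaches $z$ a.s. from every state. Write $W_\infty$ for the weight on reaching $z$. Let $e(s)$ be the supremum of $\mathbb E_s[W_\infty]$ over the proper schedulers for which this expectation exists in $[-\infty,\infty]$.

**Theorem 6** ([1, §4]). *If there is a divergent end component, then $e(s_0)=+\infty$. Otherwise $e(s_0)$ is finite, and*

$$e(s_0)=\min\{h(s_0)-h(z):\ h\text{ solves (1) with }g=0\}.$$

*In particular, $e(s_0)$ is computable in polynomial time.*

The linear program is classical. Guillot and Stauffer [13] justify it for schedulers with finite expected running time. Proper schedulers here need not have that property.

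*Proof.* The uniformly random scheduler is proper and has finite expected running time, so $e>-\infty$ everywhere. If there is a pump, this scheduler visits it with positive probability. Inserting a gain of at least $k$ at the first visit, by Lemma 3, and letting $k\to\infty$ gives $e(s_0)=+\infty$.

Suppose there is no pump. Case 1 of Lemma 2 produces a divergent end component, so Case 2 holds for every generic $h$, and $g=0$. For any proper scheduler, Fatou's lemma applied to the supermartingale $e^{\lambda Y_j}$ gives

$$\mathbb E_s\bigl[\exp\bigl(\lambda(W_\infty+h(z))\bigr)\bigr]\le \exp\bigl(\lambda h(s)\bigr).$$

So the positive part of $W_\infty$ is integrable, and Jensen's inequality gives $\mathbb E_s[W_\infty]\le h(s)-h(z)$.

Every solution of (1) is a limit of generic solutions, namely its proper convex combinations with a generic one. Hence $e(s)\le h(s)-h(z)$ for every solution $h$, and $e$ is finite.

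Finally, $e$ itself solves (1) with $g=0$, since a scheduler may play any action and then continue nearly optimally. As $e(z)=0$, the minimum is attained at $h=e$. ∎

## References

1. C. Baier, N. Bertrand, C. Dubslaff, D. Gburek, O. Sankur. Stochastic shortest paths and weight-bounded properties in Markov decision processes. *LICS 2018*, 86–94. Full version: arXiv:1804.11301.
2. T. Brázdil, V. Brožek, K. Etessami, A. Kučera, D. Wojtczak. One-counter Markov decision processes. *SODA 2010*.
3. J. Piribauer, C. Baier. Partial and conditional expectations in Markov decision processes with integer weights. arXiv:1902.04538, 2019.
4. M. Ajdarów, A. Kučera. Asymptotic complexity estimates for probabilistic programs and their VASS abstractions. *CONCUR 2023*. arXiv:2307.04707.
5. T. Brázdil, V. Brožek, K. Etessami, A. Kučera. Approximating the termination value of one-counter MDPs and stochastic games. arXiv:1104.4978, 2011.
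6. K. Chatterjee, L. Doyen. Energy and mean-payoff parity Markov decision processes. *MFCS 2011*. arXiv:1104.2909.
7. L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford University, 1997.
8. R. Durrett. *Probability: Theory and Examples*, 5th ed., §4.2. Cambridge University Press, 2019.
9. A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. *International Journal of Game Theory* 8 (1979), 109–113.
10. U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theoretical Computer Science* 158 (1996), 343–359.
11. M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Information Processing Letters* 68 (1998), 119–124.
12. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
13. M. Guillot, G. Stauffer. The stochastic shortest path problem: a polyhedral combinatorics perspective. arXiv:1702.03186, 2017.
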